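\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\def\proof{\noindent\textsc{Proof. }}
\def\qed{\mbox{}\hfill$\square$\par\medskip}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{stat}[1]{\noindent\textsc{#1. }\itshape}{\par\medskip}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{\baselineskip}{0.5\baselineskip}{\normalfont\normalsize\bfseries}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-\baselineskip}{0mm}{\normalfont\normalsize\bfseries}}
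\makeatother

\begin{document}
\begin{center}
{\Large\scshape Aubry-Mather theory and symplectic homeomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{small}
\noindent\textsc{R\'esum\'e :}
Les ensembles de Mather, d'Aubry et de Ma\~n\'e, ainsi que la distance de Mather, sont pr\'eserv\'es par tout hom\'eomorphisme entre sous-niveaux d'\'energie qui est, \`a l'int\'erieur, localement limite uniforme de plongements symplectiques.
\medskip

\noindent\textsc{Abstract :}
The Mather, Aubry and Ma\~n\'e sets, and Mather's distance, are preserved by every homeomorphism between energy sublevels which is, in the interior, locally a uniform limit of symplectic embeddings. No differentiability, exactness or global approximation is assumed.
\end{small}
\bigskip

Mather's variational method attaches three compact invariant sets to a convex Hamiltonian: the Mather set, the Aubry set and the Ma\~n\'e set. Their definitions rely on the fibration of the phase space. Bernard proved in \cite{B1} that they are nevertheless preserved by the exact symplectic diffeomorphisms which transform one convex Hamiltonian into another, and that the quotient Aubry sets are then isometric.

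It is natural to ask whether this is a statement of $C^0$ symplectic topology. In the present paper we show that it is. The diffeomorphism can be replaced by a homeomorphism which is only \emph{locally} a uniform limit of symplectic embeddings. It need only be defined on one sublevel of the energy, it is not assumed to conjugate the flows, and only continuity is required at the boundary, where the three sets lie.

The proof of \cite{B1} compares the actions of orbits by means of a primitive of $\Psi^*\lambda-\lambda$. For a homeomorphism there is no such function: the primitives of the approximations need not converge, and approximations given on different charts need not match. We measure this mismatch by a monodromy, and show that on products of the phase space it depends only on a homology class. Where it vanishes, a finite dimensional minimax gives an inequality which replaces the invariance of the action. No convexity of a Hamiltonian is involved at this stage. The invariance of the three sets is then deduced from this inequality.

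Several earlier works extend or reprove Bernard's theorem for diffeomorphisms. Mazzucchelli and Sorrentino \cite{MS} treat non-exact ones and arbitrary cohomology classes. Following \cite{PPS}, Bernard and Oliveira dos Santos \cite{BS1,BS2}, and then Amorim, Oh and Oliveira dos Santos \cite{AOS}, described the Aubry and Ma\~n\'e sets of autonomous systems in terms of exact Lagrangians, using graph selectors. Our inequality is a substitute for these selectors. The invariance of the function $\alpha$ under global limits of exact (or Hamiltonian) diffeomorphisms can be read from these formulas, or from \cite{MVZ}. Charfi and Trifa \cite{CT} recently applied weak KAM theory to $C^0$ limits of exact Lagrangians whose primitives converge. The exchange of factors used in \ref{products} is the idea of Whitehead's lemma in $K$-theory; it was used in $C^0$ symplectic topology by Buhovsky, Humili\`ere and Seyfaddini \cite{BHS}. The minimax is in the tradition of Chaperon \cite{Ch} and Viterbo \cite{V}.

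\section{Convex Hamiltonians and their invariant sets}\label{s1}
We fix notation, list the classical facts that will be used, and state the main result, Theorem \ref{main}. For the classical material see \cite{M1,M2,F,B2} and the first section of \cite{B1}.

\subsection{}\label{hyp}
Let $M$ be a closed connected manifold, $\Tm=\Rm/\Zm$ and $N=M\times\Tm$. We write $z=(q,t)$ for the points of $N$, and $X=(z,p)$, with $p=(P,E)$, for those of $T^*N$. On any cotangent bundle, $\pi$ is the projection and $\lambda$ the canonical one-form. A \emph{Tonelli Hamiltonian} is a $C^2$ function $H(q,P,t)$ on $T^*M\times\Tm$, superlinear in $P$, with $\partial^2_PH>0$ and with complete flow. We set
$$G=E+H,\qquad W(H)=\{G\le0\}\subset T^*N .$$
A prime indicates the same objects for a second Tonelli Hamiltonian $H'$, on a manifold $M'$.

\subsection{}
By a \emph{curve} we mean a piecewise $C^1$ path of the form $z(\tau)=(q(\tau),t_0+\tau)$. Its action is $A(z)=\int L(q,\dot q,t_0+\tau)\,d\tau$, where $L$ is the Lagrangian of $H$. The Peierls barrier $h(z_0,z_1)$ is the lower limit, as the duration tends to infinity, of the least action of a curve from $z_0$ to $z_1$. The number $m(H)=\inf_z h(z,z)$ equals $-\infty$, $0$ or $+\infty$ according as the critical value $\alpha(H)$ is positive, zero or negative, and $\alpha(H-a)=\alpha(H)-a$.

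A \emph{subsolution} is a Lipschitz function $u:N\to\Rm$ such that $du\in W(H)$ almost everywhere. Subsolutions exist when $\alpha(H)\le0$.

\subsection{}\label{sets}
Suppose that $m(H)=0$. Then $h$ is Lipschitz and satisfies the triangle inequality. The projected Aubry set is $\mA=\{z:h(z,z)=0\}$. For $z_0,z_1\in\mA$, put
$$\mI(z_0,z_1)=\{z:\ h(z_0,z)+h(z,z_1)=h(z_0,z_1)\}.$$
At each point of this set $h(z_0,\cdot)$ is differentiable in $q$. Taking this derivative for $P$, and $E=-H$, we lift it to a compact invariant set $\tilde\mI(z_0,z_1)\subset\{G=0\}$. The Ma\~n\'e set $\tilde\mN$ is the union of these sets. The Aubry set $\tilde\mA$ is the part of $\tilde\mN$ above $\mA$; it is a compact invariant Lipschitz graph. The Mather set $\tilde\mM$ is the union of the supports of the invariant probability measures on $\tilde\mA$; it is closed. Finally, $d(z_0,z_1)=h(z_0,z_1)+h(z_1,z_0)$ is a pseudo-metric on the Aubry set. The associated metric space is the quotient Aubry set, and its points are the static classes.

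\subsection{}\label{facts}
We shall use the following facts, valid when $m(H)=0$.
\begin{itemize}
\item[(a)] The functions $h(z,\cdot)$ and $-h(\cdot,z)$ are subsolutions. The first is semiconcave in $q$, uniformly in $t$.
\item[(b)] If $z$ is the projection of an orbit of $\tilde\mA$ and $a<b$, then $A(z|_{[a,b]})=-h(z(b),z(a))$.
\item[(c)] If $z$ is the projection of an orbit of $\tilde\mI(z_0,z_1)$ and $a<b$, then
$$h(z_0,z(a))+A(z|_{[a,b]})+h(z(b),z_1)=h(z_0,z_1).$$
\item[(d)] (Massart \cite{Ms}.) There is a $C^1$ subsolution $u$ with $G(du)<0$ outside $\mA$. As for every $C^1$ subsolution, the graph of $du$ above $\mA$ is $\tilde\mA$.
\end{itemize}

\subsection{}\label{classes}
For a smooth closed one-form $\eta$ on $N$, we write $X+\eta=(z,p+\eta_z)$. Then $G(X+\eta)=E+H_\eta$, where $H_\eta$ is again Tonelli. If $[\eta]=c_0+e[dt]$ with $c_0\in H^1(M,\Rm)$, then $\alpha(H_\eta)=\alpha_H(c_0)+e$, where $\alpha_H$ is Mather's convex superlinear function. The invariant sets of the critical Hamiltonians $H_\eta$ are, up to the translation by $\eta$, Mather's sets for the various classes $c_0$.

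\subsection{}
As in \cite{BO}, a homeomorphism between open subsets of symplectic manifolds is \emph{symplectic} if every point has a neighbourhood on which it is a uniform limit of smooth symplectic embeddings. We shall often use the following consequence of degree theory. If embeddings converge uniformly to a homeomorphism between open sets, then their images eventually contain any given compact subset of the image, and the inverses converge uniformly on it. In particular the inverse of a symplectic homeomorphism is symplectic.

We identify the homology, the cohomology and the free homotopy classes of loops of $W(H)$ with those of $N$.

\subsection{}\label{main}
\begin{stat}{Theorem}
Let $H$ and $H'$ be Tonelli Hamiltonians, and let $\Psi:W(H)\to W(H')$ be a homeomorphism which is symplectic in the interior. There is a unique class $\kappa\in H^1(N,\Rm)$ such that
$$m(H_\eta)=m(H'_{\eta'})\quad\text{whenever}\quad\Psi^*[\eta']=[\eta]+\kappa .$$
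For such forms, if $m(H_\eta)=0$, the map $\psi(X)=\Psi(X+\eta)-\eta'$ satisfies
$$\psi(\tilde\mM(H_\eta))=\tilde\mM(H'_{\eta'}),\quad
\psi(\tilde\mA(H_\eta))=\tilde\mA(H'_{\eta'}),\quad
\psi(\tilde\mN(H_\eta))=\tilde\mN(H'_{\eta'}).$$
Moreover, there is a continuous function $S$ on $\tilde\mA(H_\eta)$ such that the barriers of $H_\eta$ and $H'_{\eta'}$ satisfy
$$h'(\pi\psi X_0,\pi\psi X_1)=h(\pi X_0,\pi X_1)+S(X_1)-S(X_0)$$
on this set. In particular $\psi$ sends static classes onto static classes, and induces an isometry of the quotient Aubry sets.
\end{stat}

\subsection{}\label{cor}
\begin{stat}{Corollary}
Let $\Psi:T^*N\to T^*N'$ be a symplectic homeomorphism such that $G'\circ\Psi=G$. There is a class $\kappa$, depending only on $\Psi$, such that $\alpha(H_\eta)=\alpha(H'_{\eta'})$ whenever $\Psi^*[\eta']=[\eta]+\kappa$. If $\alpha$ is this common value, the conclusions of the theorem hold for $H_\eta-\alpha$ and $H'_{\eta'}-\alpha$. When $\Psi$ is a locally uniform limit of exact symplectic diffeomorphisms, $\kappa=0$.
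\end{stat}

The theorem of \cite{B1} is the case where $\Psi$ is itself an exact diffeomorphism. Autonomous systems related by a symplectic homeomorphism $T^*M\to T^*M'$ are covered by taking its product with the identity of $T^*\Tm$.

\subsection{}
In section \ref{s2} we prove an inequality for symplectic homeomorphisms of cotangent bundles, Theorem \ref{flux}. In section \ref{s3} we deduce Theorem \ref{main} and Corollary \ref{cor} from it. Our proof uses the map on the whole sublevel. We do not know whether a symplectic homeomorphism defined only near the hypersurface $\{G=0\}$ would suffice, and we make no claim about the barrier defined in \cite{B1} for non-convex Hamiltonians.

\section{An inequality for symplectic homeomorphisms}\label{s2}
In this section $N$ and $N'$ are arbitrary closed connected Riemannian manifolds of dimension $d$, and no Hamiltonian is given. The time variable is $\tau\in[0,1]$.

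\subsection{}\label{tests}
A \emph{domain} is an open subset of a cotangent bundle which has convex fibers and contains the graph of a closed one-form. It is homotopy equivalent to the base. We fix a symplectic homeomorphism $\Psi:U\to U'$ between domains of $T^*N$ and $T^*N'$.

A \emph{test} for $\Psi$ consists of a $C^1$ loop $\gamma:[0,1]\to N$, a closed one-form $\eta$ on $N'$, and a $C^1$ family of smooth functions $u_\tau$ on $N'$ with $u_0=u_1$, such that the graph $\Lambda_\tau$ of $\eta+du_\tau$ lies in $U'$. We set
$$j(\tau)=\max\big\{\langle p,\dot\gamma(\tau)\rangle+\partial_\tau u_\tau(\pi\Psi X)\ :\ X=(\gamma(\tau),p)\in\Psi^{-1}(\Lambda_\tau)\big\},$$
$$J_\Psi(\gamma,\eta,u)=\int_0^1j(\tau)\,d\tau-\langle\Psi^*[\eta],\gamma\rangle ,$$
with $\max\emptyset=-\infty$. The function $j$ is upper semicontinuous and bounded above. The value $J_\Psi$ does not depend on the parametrization, so piecewise $C^1$ data on any interval are also allowed.

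We say that $\kappa\in H^1(N,\Rm)$ is a \emph{flux} of $\Psi$ if
$$J_\Psi(\gamma,\eta,u)+\langle\kappa,\gamma\rangle\ge0,\qquad
J_{\Psi^{-1}}(\gamma',\eta,u)-\langle\kappa,\Psi^{-1}_*\gamma'\rangle\ge0$$
for all tests for $\Psi$ and for $\Psi^{-1}$ respectively. Two properties follow directly from the definition. A flux of $\Psi$ is a flux of any restriction of $\Psi$ between smaller domains. And $\kappa$ is a flux of $\Psi$ if and only if $\kappa+[\eta]-\Psi^*[\eta']$ is a flux of $X\mapsto\Psi(X+\eta)-\eta'$.

\subsection{}\label{flux}
\begin{stat}{Theorem}
Every symplectic homeomorphism between domains has a flux. A homeomorphism $T^*N\to T^*N'$ which is a locally uniform limit of exact symplectic diffeomorphisms has flux $0$.
\end{stat}

The proof occupies the rest of the section.

\subsection{}\label{lifts}
A \emph{lifted embedding} is a smooth symplectic embedding $\Theta$ together with a function $S$ such that $\Theta^*\lambda-\lambda=dS$. They compose by $(\Theta,S)(\Xi,R)=(\Theta\Xi,R+S\circ\Xi)$, and we usually omit $S$. Equalities between lifted embeddings include the functions; convergence never does.

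The \emph{generator} of a continuous, piecewise $C^1$ family $(\Theta_\tau,S_\tau)$ is the function $Q_\tau$ given by
$$Q_\tau\circ\Theta_\tau=\lambda(\partial_\tau\Theta_\tau)-\partial_\tau S_\tau .$$
By Cartan's formula, $\partial_\tau\Theta_\tau$ is the Hamiltonian vector field of $Q_\tau$. The generator of $\Theta\Xi$ is $Q^\Theta+Q^\Xi\circ\Theta^{-1}$, and that of $\Theta^{-1}$ is $-Q^\Theta\circ\Theta$.

A path $Y$ is an orbit of the Hamiltonian $(F'-Q)\circ\Theta$ if and only if $Y'=\Theta_\tau Y$ is an orbit of $F'$, and their actions are related by
\begin{equation}\label{action}
\int_0^1\lambda(\dot Y')-F'(Y')=\int_0^1\lambda(\dot Y)-(F'-Q)\circ\Theta(Y)\ +\ S_1(Y(1))-S_0(Y(0)).
\end{equation}

\subsection{}\label{group}
A \emph{tube} around a path $Y$ is a set of the form $\{(\tau,X):\operatorname{dist}(X,Y(\tau))<\rho\}$. A \emph{slow approximation} of a map along $Y$ is a sequence of families $\Theta_{k,\tau}$ of lifted embeddings, defined on a tube independent of $k$, which converge uniformly to this map, and whose generators converge uniformly to $0$. We always allow ourselves to discard finitely many $k$.

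Consider the sequences $\zeta=(\zeta_k)$ of lifted embeddings, defined on a common neighbourhood of $0\in\Rm^{2d}$, which converge uniformly to the identity. Two of them are equivalent if, near $0$, they are the ends of a slow approximation of the identity along the constant path $0$. Products and inverses of such slow approximations are slow, so the equivalence classes form a group $\mK_d$.

Let now $\zeta_k$ converge to the identity on an open subset of a cotangent bundle. Let $\chi_\tau$ be a $C^1$ family of lifted Darboux charts centered at points of this open set, with generator $Q$. The generator of $\chi_\tau^{-1}\zeta_k\chi_\tau$ is
\begin{equation}\label{conj}
(Q_\tau\circ\zeta_k^{-1}-Q_\tau)\circ\chi_\tau ,
\end{equation}
which tends to $0$. Any two Darboux charts with the same center are joined by such a family: rescale the transition map to its linear part, and use the connectedness of the symplectic group. Hence the class $[\zeta]_X=[\chi^{-1}\zeta\chi]\in\mK_d$, where $\chi$ is a chart centered at $X$, does not depend on $\chi$. Using translations, we also see that it is locally constant in $X$.

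\subsection{}\label{glue}
Cover $U$ by open balls $U_i$ on which $\Psi$ is the limit of lifted embeddings $\Psi_i=(\Psi_{i,k})_k$. The classes $g_{ij}=[\Psi_i\Psi_j^{-1}]$ form a locally constant cocycle on $U'$ with values in $\mK_d$. It defines a principal covering of $U'$. We say that a loop of $N$ has \emph{trivial monodromy} if this covering has trivial monodromy along the corresponding free homotopy class of $U'$.
\medskip

\begin{stat}{Lemma}
Let $Y'$ be a $C^1$ path in $U'$, and $Y=\Psi^{-1}Y'$. There is a slow approximation $\Theta_{k,\tau}$ of $\Psi$ along $Y$. If $Y$ is a loop with trivial monodromy, we can require that $\Theta_{k,1}=\Theta_{k,0}$.
\end{stat}

\proof
Choose $0=\tau_0<\dots<\tau_r=1$ such that, after renumbering, $Y'([\tau_{j-1},\tau_j])$ lies in $\Psi(U_j)$ and in a Darboux chart. On the first interval put $\Theta_\tau=\Psi_1$. Suppose that $\Theta$ is defined up to time $\tau_{j-1}$. The sequence $\zeta=\Theta_{\tau_{j-1}}\Psi_j^{-1}$ tends to the identity near $Y'(\tau_{j-1})$. On $[\tau_{j-1},\tau_j]$ put
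$$\Theta_\tau=D_\tau\,\zeta\,D_\tau^{-1}\,\Psi_j ,$$
where $D_\tau$ is the translation by $Y'(\tau)-Y'(\tau_{j-1})$ in the chart. This is a slow approximation, by the computation (\ref{conj}). The class of $\Theta_\tau\Psi_j^{-1}$ at $Y'(\tau)$ is constant on this interval.

For a loop, it follows that $[\Theta_1\Theta_0^{-1}]=g_{12}g_{23}\cdots g_{r1}$, which is the monodromy. If it is trivial, there is a slow approximation $\nu_\sigma$ of the identity, on a fixed neighbourhood of $Y'(1)$, with $\nu_0=\id$ and $\nu_1=\Theta_1\Theta_0^{-1}$. On a short interval $[1-\delta,1]$ we replace $\Theta_\tau$ by $\nu_{\sigma(\tau)}^{-1}\Theta_\tau$, where $\sigma$ increases from $0$ to $1$.
\qed

\subsection{}\label{products}
\begin{stat}{Lemma}
Let $\gamma_1,\dots,\gamma_a$ be loops in $N$ and $\gamma'_1,\dots,\gamma'_b$ be loops in $N'$, with $a+b\ge2$ and $\sum\Psi_*[\gamma_i]=\sum[\gamma_j']$ in $H_1(N',\Zm)$. Then the product loop has trivial monodromy for $\Psi^{\times a}\times(\Psi^{-1})^{\times b}$, endowed with the products of the approximations $\Psi_i$ and $\Psi_i^{-1}$.
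\end{stat}

\proof
Let $\iota:\mK_d\to\mK_{(a+b)d}$ be the homomorphism $[\zeta]\mapsto[\zeta\times\id]$. A permutation of the factors is a change of Darboux chart, so the class $\iota[\zeta]$ is the same whichever factor $\zeta$ acts on. Maps acting on different factors commute. Hence the image of $\iota$ is abelian, and the class of a product $\zeta_1\times\dots\times\zeta_{a+b}$ is the product of the $\iota[\zeta_i]$. In particular, the monodromy of the cocycle $\iota(g_{ij})$ is a homomorphism $\mu$ defined on $H_1(N',\Zm)$.

Next, let $\phi=(\phi_k)$ be lifted embeddings converging to a local homeomorphism which fixes $0$. Take a slow approximation from $\zeta\times\id\times\id$ to $\id\times\zeta\times\id$, and conjugate it by $\id\times\phi\times\id$ (the third factor is absent if $a+b=2$). The result is slow, and shows that $\iota[\phi\zeta\phi^{-1}]=\iota[\zeta]$. Taking $\phi=\Psi_j$ in charts, we get
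$$\iota[\Psi_i^{-1}\Psi_j]_X=\iota[\Psi_j\Psi_i^{-1}]_{\Psi X}=\iota(g_{ij})^{-1}.$$
The left hand side is the image under $\iota$ of the cocycle of $\Psi^{-1}$. The monodromy of the product loop is therefore $\mu\big(\sum\Psi_*[\gamma_i]-\sum[\gamma'_j]\big)$, which is trivial.
\qed

\subsection{}\label{minimax}
We now construct the minimax. Fix a $C^1$ loop $\gamma$ in $N$, of free homotopy class $\xi$, and constants $R_0>\max|\dot\gamma|$ and $R_1$. A function on $[0,1]\times T^*N$ is piecewise continuous if it is continuous on each of finitely many closed time slabs. It is \emph{regular} if, in addition, its first derivatives in $X$ exist and are piecewise continuous. Let $\mH$ be the set of piecewise continuous functions equal to $R_0|p|+R_1$ outside a compact set.

Fix $r>0$ smaller than the injectivity radius. For large $n$, let $\mB_n$ be the set of $(z_j,p_j)_{j\in\Zm/n}\in(T^*N)^n$ such that $\operatorname{dist}(z_j,z_{j+1})<r$ and the geodesic polygon $(z_j)$ is in the class $\xi$. This is a vector bundle over an open subset of $N^n$. With $v_j=\exp_{z_j}^{-1}z_{j+1}$ and $I_j=[j/n,(j+1)/n]$, we define, for $F\in\mH$,
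$$A^n_F=\sum_j\Big(\langle p_j,v_j\rangle-\int_{I_j}F_\tau(z_j,p_j)\,d\tau\Big).$$
Let $\mB_\gamma$ be the fiber above $(\gamma(j/n))_j$. On it, $A^n_F$ tends to $-\infty$ at infinity. A \emph{cycle} is a continuous map $\mB_\gamma\to\mB_n$ joined to the inclusion by a homotopy which is stationary outside a compact set. We set
$$\mC_n(F)=\inf_{\varphi\text{ cycle}}\ \max A^n_F\circ\varphi,\qquad\mC(F)=\limsup_{n\to\infty}\mC_n(F).$$

\begin{stat}{Property}
The function $\mC$ is $1$-Lipschitz for the uniform norm, and $\mC(F)\ge-\sup_{\{p=0\}}F$. If $\ell$ is continuous and $F_\tau(\gamma(\tau),p)\ge\langle p,\dot\gamma(\tau)\rangle-\ell(\tau)$ for all $\tau$ and $p$, then $\mC(F)\le\int_0^1\ell$.
\end{stat}

\proof
The first point is clear. The Thom class modulo $2$ of $\mB_n$ is non-zero on every cycle. So every cycle meets the zero section, which gives the lower bound. For the upper bound, use the inclusion of $\mB_\gamma$. The maximum is reached at covectors bounded independently of $n$, and $nv_j-\dot\gamma(j/n)\to0$ uniformly. By uniform continuity this maximum is at most $\int\ell+o(1)$.
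\qed

\subsection{}\label{deform}
\begin{stat}{Lemma}
Let $F\in\mH$ and $g$ be regular, with $g$ compactly supported, and let $a>\mC(F)$. Assume that, for all $s\in[0,1]$, every closed orbit $Y:[0,1]\to T^*N$ of $F+sg$ in the class $\xi$ whose graph meets $\supp g$ has action greater than $a$. Then $\mC(F+g)\le\mC(F)$.
\end{stat}

\proof
Write $F^s=F+sg$ and $A_s=A^n_{F^s}$. We use the Sasaki metric on $T^*N$, which is complete and for which $F^s$ has bounded gradient. We claim that, for large $n$,
\begin{equation}\label{grad}
|dA_s|\ge n^{-3}\quad\text{wherever }\partial_sA_s\ne0\text{ and }A_s\le a .
\end{equation}
Suppose that this fails at some point for infinitely many $n$. The derivative in $p_j$ gives
$$v_j=\int_{I_j}\partial_pF^s(z_j,p_j)\,d\tau+O(n^{-3}),$$
so that $v_j=O(1/n)$. Let $\Pi_j$ be the parallel transport from $z_{j-1}$ to $z_j$. The covariant derivatives of $\exp_z^{-1}z'$ in $z$ and $z'$ are $-\id$ and the parallel transport, up to $O(\operatorname{dist}(z,z')^2)$. So the horizontal derivative in $z_j$ gives
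$$p_j-\Pi_jp_{j-1}=-\int_{I_j}\nabla_zF^s(z_j,p_j)\,d\tau+O(n^{-2})(1+|p_{j-1}|+|p_j|).$$
Since $\partial_sA_s\neq0$, some $(\tau,z_j,p_j)$ with $\tau\in I_j$ belongs to $\supp g$. Starting from this index, the last equation bounds all the $p_j$ independently of $n$. The two equations are then a consistent Euler scheme for Hamilton's equations. By Ascoli's theorem, a subsequence converges to a closed orbit of some $F^s$. This orbit is in the class $\xi$, meets $\supp g$, and has action $\lim A_s\le a$. This contradiction proves (\ref{grad}).

Take $a'>\mC(F)$ and $\epsilon>0$ with $a'+\epsilon<a$. For large $n$ there is a cycle $\varphi$ on which $A_0<a'$. At each point $(s,x)$ with $a'\le A_s(x)\le a$, (\ref{grad}) provides a vector $w$ such that
$$\partial_sA_s+dA_s(w)\le0,\qquad|w|\le n^3\sup|g| .$$
If some $|v_j|\ge r/2$, we can take $w$ tangent to the fiber of $\mB_n$, because $|\partial_{p_j}A_s|\ge r/4$. A partition of unity then gives a bounded smooth vector field $w_s$ with the following properties:
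\begin{itemize}
\item $\partial_sA_s+dA_s(w_s)\le\epsilon$ where $a'\le A_s\le a$;
\item $w_s=0$ where $A_s\le a'-1$;
\item $w_s$ is tangent to the fibers where some $|v_j|\ge2r/3$.
\end{itemize}
Its flow is defined in $\mB_n$ for $s\in[0,1]$. It fixes the points of $\mB_\gamma$ outside a compact set, and carries $\varphi$ to a cycle on which $A_1\le a'+\epsilon$. Hence $\mC(F+g)\le a'+\epsilon$.
\qed

\subsection{}\label{key}
\begin{stat}{Proposition}
If $U$ contains the zero section $0_N$ and $\gamma$ has trivial monodromy, then $J_\Psi(\gamma,\eta,u)\ge0$.
\end{stat}

\proof
Let $\xi$ be the class of $\gamma$, and $a_*=\langle\Psi^*[\eta],\gamma\rangle$. Suppose that $J_\Psi<0$. There is then a continuous function $\ell>j$ with $\int\ell<a_*$. We shall build a path of Hamiltonians along which the minimax must increase, and then show that it cannot.

Choose a smooth fiberwise convex function $\theta$ on $T^*N'$, negative on $\Psi(0_N)$ and on all the $\Lambda_\tau$, such that $D=\{\theta\le2\}$ is a compact subset of $U'$. Such functions exist above small open sets of $N'$ because $U'$ has convex fibers, and they can be patched by a partition of unity on $N'$. Put
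$$F^\flat_\tau=R\,|p-\eta-du_\tau|^2-\partial_\tau u_\tau .$$
Since $\ell>j$, by compactness we can fix $R$ so large that
\begin{equation}\label{above}
F^\flat_\tau(\Psi X)\ge\langle p,\dot\gamma(\tau)\rangle-\ell(\tau)\quad\text{for all }X=(\gamma(\tau),p)\in\Psi^{-1}(D).
\end{equation}
Let $\mathrm{Max}(x,y)\ge\max(x,y)$ be a smooth convex function, non-decreasing in each variable, equal to $\max(x,y)$ when $|x-y|\ge1$. On $D$ we define
$$F'_0=\mathrm{Max}(F^\flat,R'\theta),\qquad F'_1=R'\theta,\qquad g=F'_1-F'_0\le0,\qquad F'_s=F'_0+sg .$$
We fix $R'$ so large that $F'_0=F^\flat$ on $\Lambda_\tau$, that $g=0$ on $\{\theta\ge1/2\}$, and that $F'_1<-a_*$ on $\Psi(0_N)$. The set $\{\theta\le1\}$ is invariant under the flow of each $F'_s$.

These Hamiltonians are fiberwise convex, and $F'_s\le-\partial_\tau u_\tau$ on $\Lambda_\tau$. Along one of their orbits we thus have
$$\langle p,\dot z\rangle-F'_s(z,p)\ \ge\ \langle\eta+du_\tau,\dot z\rangle-F'_s(z,\eta+du_\tau)\ \ge\ \eta(\dot z)+\frac{d}{d\tau}u_\tau(z).$$
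Hence \emph{every closed orbit of $F'_s$ in the class $\Psi_*\xi$ has action at least $a_*$.}

Fix $R_0>\max|\dot\gamma|$ and $R_1\ge\max(-\ell)$. Let $\chi:T^*N\to[0,1]$ be continuous, supported in $\Psi^{-1}(D)$, and equal to $1$ on $\Psi^{-1}\{\theta\le3/2\}$. For $F'$ defined on $[0,1]\times D$, put
$$\hat F'=\chi\cdot F'\circ\Psi+(1-\chi)(R_0|p|+R_1)\in\mH,\qquad C(F')=\mC(\hat F').$$
By (\ref{above}) and \ref{minimax}, we have $C(F'_0)\le\int\ell<a_*<C(F'_1)$. Since $C$ is continuous, we shall reach a contradiction by proving that
\begin{equation}\label{step}
\text{if }s<1\text{ and }C(F'_s)<a_*,\text{ then }C(F'_{s+\epsilon})\le C(F'_s)\text{ for all small }\epsilon>0 .
\end{equation}

Choose $a$ with $C(F'_s)<a<a_*$. Given a point of $\supp g$, let $Y'$ be the orbit of $F'_s$ through it, defined on $[0,1]$, and let $Y=\Psi^{-1}Y'$. Lemma \ref{glue} gives a slow approximation $\Theta_k$ of $\Psi$ on a tube $\mT$ around $Y$, with generators $Q_k$. We take $\mT$ so thin that $\chi=1$ on it, and distinguish two cases.
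\begin{itemize}
\item[(i)] $Y$ is a loop in the class $\xi$. Its monodromy is trivial, so we can take $\Theta_{k,1}=\Theta_{k,0}$.
\item[(ii)] It is not. We then take $\mT$ so thin that it contains no loop in the class $\xi$.
\end{itemize}
Let $\mT_1\Subset\mT_2\Subset\mT$ be thinner tubes. There are a neighbourhood $V\subset\Psi(\mT_1)$ of the given point, and a neighbourhood $\mU$ of $F'_s$ (for the $C^2$ topology in $X$, uniformly in $\tau$), with the following property. Every orbit of an element of $\mU$ which meets $V$ stays in $\Psi(\mT_1)$ for $\tau\in[0,1]$, and in case (i) its action is greater than $a$.

Let $f$ be supported in $V$, and suppose that $F'+\sigma f\in\mU$ for $\sigma\in[0,1]$ and that $C(F')<a$. Here $F'$ and $f$ are continuous in $\tau$ and smooth in $X$. We claim that
\begin{equation}\label{local}
C(F'+f)\le C(F').
\end{equation}
Indeed, $(F'-Q_k)\circ\Theta_k$ converges uniformly to $\hat F'$ on $\mT$. With a cut-off, we find regular functions $F^k\in\mH$ which are equal to $(F'-Q_k)\circ\Theta_k$ on $\mT_2$ and converge uniformly to $\hat F'$. Let $f^k$ be $f\circ\Theta_k$, extended by zero. It converges uniformly to $f\circ\Psi$, and for large $k$ it is supported in $\mT_2$.

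Consider an orbit of $F^k+\sigma f^k$ which meets $\supp f^k$. As long as it stays in $\mT_2$, its image under $\Theta_k$ is an orbit of $F'+\sigma f$ which meets $V$, hence lies in $\Psi(\mT_1)$. For large $k$, the orbit therefore never reaches the boundary of $\mT_2$. In case (ii), it is not a closed orbit in the class $\xi$. In case (i), if it is closed, then by (\ref{action}) it has the same action as its image, which is greater than $a$. Lemma \ref{deform} gives $\mC(F^k+f^k)\le\mC(F^k)$ for large $k$, and (\ref{local}) follows in the limit.

Finally, cover $\supp g$ by finitely many such sets $V_i$, and write $g=\sum g_i$ with $g_i$ supported in $V_i$. For small $\epsilon$, all the functions $F'_s+\sum\epsilon_ig_i$ with $0\le\epsilon_i\le\epsilon$ belong to all the corresponding $\mU_i$. Adding the $\epsilon g_i$ one at a time and using (\ref{local}), we obtain (\ref{step}).
\qed

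\subsection{}
\textsc{Proof of Theorem \ref{flux}. }
By the last remark of \ref{tests}, we may assume that $U$ and $U'$ contain the zero sections. To a test for $\Psi$ with loop $\gamma$ we assign the class $[\gamma]\in H_1(N,\Zm)$. To a test for $\Psi^{-1}$ with loop $\gamma'$ we assign the class $-\Psi_*^{-1}[\gamma']$. For $x\in H_1(N,\Zm)$, let $\Sigma(x)$ be the infimum of the sum of the values $J$, over the non-empty finite families of tests whose classes add up to $x$. The function $\Sigma$ is subadditive and does not take the value $+\infty$.

We have $\Sigma(0)\ge0$. To see this, consider a family of total class $0$. Doubling it if necessary, we may suppose that it has at least two members. The product of the loops, with the sums of the forms and of the functions, is a test for a product of copies of $\Psi$ and $\Psi^{-1}$. Its value is the sum of the values $J$, and it is non-negative by \ref{products} and \ref{key}.

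Thus $\Sigma$ is finite. The function $\lim\Sigma(nx)/n$ is at most $\Sigma(x)$, and it induces a sublinear function on $H_1(N,\mathbb Q)$. By the Hahn-Banach theorem there is $\kappa\in H^1(N,\Rm)$ with $-\kappa\le\Sigma$. Applied to the families with one member, this inequality says that $\kappa$ is a flux.

If $\Psi:T^*N\to T^*N'$ is a limit of exact diffeomorphisms, we take for the $\Psi_i$ the restrictions of these diffeomorphisms, lifted with global primitives. The cocycles of $\Psi$ and $\Psi^{-1}$ are then trivial, and \ref{key} shows that $0$ is a flux.
\qed

\section{Application to convex Hamiltonians}\label{s3}
We return to the setting of Theorem \ref{main}, and write $W=W(H)$, $W'=W(H')$. By invariance of domain, $\Psi$ sends $\{G=0\}$ onto $\{G'=0\}$, and $\{G<0\}$ onto $\{G'<0\}$. These open sets are domains, since they contain the graph of $-C\,dt$ for large $C$. Let $\kappa$ be a flux of the restriction of $\Psi$ to $\{G<0\}$.

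If $\Psi^*[\eta']=[\eta]+\kappa$, the map $\psi:W(H_\eta)\to W(H'_{\eta'})$ has flux $0$, by \ref{tests}. It is therefore enough to compare $H$ and $H'$ when $\Psi$ has flux $0$, which we assume from now on. The situation is symmetric in $\Psi$ and $\Psi^{-1}$.

\subsection{}
For $Y\in\{G=0\}$ and $X\in W$ in the same fiber, put
$$e(X,Y)=\langle p_Y-p_X,\partial_pG(Y)\rangle
=\big(H(X)-H(Y)-\langle P_X-P_Y,\partial_PH(Y)\rangle\big)-G(X).$$
This is non-negative, vanishes only for $X=Y$, and tends to infinity with $X$, uniformly for $Y$ in a compact set. The \emph{lift} of a curve $z$ is the path $Y$ in $\{G=0\}$ above $z$ such that $\dot z=\partial_pG(Y)$. We have $A(z)=\int\langle p_Y,\dot z\rangle$.

The Clarke differential $\partial u$ of a Lipschitz function is, at each point, the convex hull of the limits of $du$. It has a compact graph.

\subsection{}\label{ineq}
\begin{stat}{Lemma}
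Let $z:[0,T]\to N$ be a closed curve, with lift $Y$. Let $\eta$ be a closed one-form on $N'$, and let $u_1,\dots,u_r$ be Lipschitz functions with $\eta+du_i\in W'$ almost everywhere. Let $u_\tau=\sum\beta_i(\tau)u_i$ be a piecewise $C^1$ family of convex combinations, with $\beta_i(0)=\beta_i(T)$. Then
$$A(z)-\langle\Psi^*[\eta],z\rangle\ \ge\ \int_0^Tk(\tau)\,d\tau,\qquad
k(\tau)=\min_{X\in K_\tau}\Big(e(X,Y(\tau))-\partial_\tau u_\tau(\pi\Psi X)\Big),$$
where $K_\tau$ is the set of points $X\in W$ above $z(\tau)$ such that $\Psi X\in\eta+\sum\beta_i(\tau)\partial u_i$, and $\min\emptyset=+\infty$.
\end{stat}

\proof
By convolution, we find smooth functions $u_i^\nu$ converging uniformly to $u_i$, whose differentials are bounded and accumulate only on $\partial u_i$. For suitable $\epsilon_\nu\to0$, the graphs of $\eta-\epsilon_\nu dt+\sum\beta_i\,du_i^\nu$ lie in $\{G'<0\}$. These data form a test, and the inequality $J_\Psi\ge0$ is precisely the desired one for this test, with some integrand $k^\nu$. Since $\Psi^{-1}$ is continuous on $W'$, we have $\liminf k^\nu\ge k$. The $k^\nu$ are uniformly bounded below, so Fatou's lemma concludes.
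\qed

We take $\eta=0$ unless otherwise stated. Note that $k\ge0$ on the intervals where the $\beta_i$ are constant. Note also that $k$ is lower semicontinuous on the closed intervals where all the data are $C^1$.

\subsection{}\label{crit}
\begin{stat}{Proposition}
We have $m(H)=m(H')$ and $\Psi^*[dt]=[dt]$. The class $\kappa$ of Theorem \ref{main} is unique.
\end{stat}

\proof
Suppose that $\alpha(H')\le0$. Lemma \ref{ineq}, with a single subsolution, shows that all closed curves in $N$ have non-negative action. Hence $\alpha(H)\le0$. The converse holds by symmetry.

Let $\mS(H)=\{[\eta]:\alpha(H_\eta)\le0\}$. Applying the above to the translates of $\Psi$, we get $\Psi^*\mS(H')=\mS(H)$. By \ref{classes}, the interior of $\mS(H)$ is the set where $\alpha(H_\eta)<0$. So $\alpha(H)$ and $\alpha(H')$ have the same sign, which means that $m(H)=m(H')$.

Since $\alpha_H$ is superlinear, the recession cone of the convex set $\mS(H)$ is the half-line spanned by $-[dt]$. As $\Psi^*$ is an isomorphism of the integral lattices, it follows that $\Psi^*[dt]=[dt]$. It also follows that $\mS(H)$ is invariant under no non-zero translation, which gives the uniqueness of $\kappa$.
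\qed

From now on we assume that $m(H)=m(H')=0$.

\subsection{}\label{aubry}
\begin{stat}{Proposition}
We have $\Psi(\tilde\mA)=\tilde\mA'$.
\end{stat}

\proof
Let $Y$ be an orbit in $\tilde\mA$. By \ref{facts}(b), the curve $\pi Y|_{[0,1]}$ can be completed into closed curves of arbitrarily small action. Apply Lemma \ref{ineq} to these curves, with the single subsolution $u$ given for $H'$ by \ref{facts}(d). We get $\int_0^1k\le0$. Being non-negative and lower semicontinuous, $k$ vanishes on $[0,1]$. Thus $Y(0)\in K_0$, which means that $\Psi Y(0)$ is on the graph of $du$. Since $G'(\Psi Y(0))=0$, this point belongs to $\tilde\mA'$. The other inclusion follows by symmetry.
\qed

\subsection{}\label{constant}
Let $f$ be continuous on $N'$, and let $\delta>0$. For all sufficiently small $|a|$, we have
\begin{equation}\label{gap}
e(X,Y)+a\,f(\pi\Psi X)\ \ge\ a\,f(\pi\Psi Y)-|a|\delta
\end{equation}
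for all $Y\in\tilde\mA$ and all $X\in W$ in the same fiber. Indeed, if $X$ is close to $Y$ the two values of $f$ differ by less than $\delta$, and otherwise $e$ is bounded below by a positive constant.
\medskip

\begin{stat}{Lemma}
If $u$ and $v$ are subsolutions for $H'$, then $(u-v)\circ\pi\circ\Psi$ is constant along each orbit $Y$ of $\tilde\mA$.
\end{stat}

\proof
Let $f=u-v$, and let $\beta\ge0$ be smooth with compact support in $]0,T[$. Complete $\pi Y|_{[0,T]}$ into closed curves of arbitrarily small action, and use the family $u_\tau=(1-\epsilon\beta)u+\epsilon\beta v$. For small $\epsilon$, Lemma \ref{ineq} and (\ref{gap}) give
$$0\ge\epsilon\int_0^T\big(\dot\beta\,f(\pi\Psi Y)-\delta|\dot\beta|\big)\,d\tau .$$
As $\delta$ and $\beta$ are arbitrary, $f(\pi\Psi Y)$ is non-decreasing on $[0,T]$. We conclude by exchanging $u$ and $v$.
\qed

\subsection{}\label{barrier}
\begin{stat}{Proposition}
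There is a continuous function $S$ on $\tilde\mA$ such that
$$h'(\pi\Psi X_0,\pi\Psi X_1)=h(\pi X_0,\pi X_1)+S(X_1)-S(X_0).$$
\end{stat}

\proof
For $X_i\in\tilde\mA$ we write $z_i=\pi X_i$ and $z'_i=\pi\Psi X_i$. Given $\delta>0$, a \emph{passage} from $X_i$ to a point $z$ is a curve made of two arcs. The first is the projection of the orbit of $X_i$ during a long time $T$. The second goes from the end of the first to $z$, and its action exceeds the barrier by at most $\delta$. By \ref{facts}(b) and the triangle inequality, a passage has action at most $h(z_i,z)+\delta$.

Let $u_\tau$ go affinely from a subsolution $u$ to a subsolution $v$ on the first arc, and stay equal to $v$ on the second. By (\ref{gap}) with $a=1/T$, and by Lemma \ref{constant}, if $T$ is large the passage contributes at least
\begin{equation}\label{gain}
(u-v)(z'_i)-\delta
\end{equation}
to the integral of $k$.

Now take points $X_i\in\tilde\mA$ indexed by $i\in\Zm/r$, and put $u_i=h'(z'_i,\cdot)$. We have $u_i(z'_i)=0$ by \ref{aubry}. Concatenate passages from $X_i$ to $z_{i+1}$, along which $u_\tau$ goes from $u_{i-1}$ to $u_i$. Letting $\delta\to0$ in Lemma \ref{ineq}, we get
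$$\sum h(z_i,z_{i+1})\ge\sum h'(z'_{i-1},z'_i).$$
By symmetry this is an equality. So the function $\Delta(X_0,X_1)=h'(z'_0,z'_1)-h(z_0,z_1)$ has zero sum along all finite cycles, and we can take $S=\Delta(X_*,\cdot)$ for any fixed $X_*\in\tilde\mA$.
\qed

\subsection{}\label{mane}
\begin{stat}{Proposition}
With the same notation, $\Psi(\tilde\mI(z_0,z_1))=\tilde\mI'(z'_0,z'_1)$ for all $X_0,X_1\in\tilde\mA$. Hence $\Psi(\tilde\mN)=\tilde\mN'$.
\end{stat}

\proof
Let $Y$ be an orbit in $\tilde\mI(z_0,z_1)$. Consider the subsolutions
$$u^+=h'(z'_0,\cdot),\qquad u^-=h'(z'_0,z'_1)-h'(\cdot,z'_1),\qquad v=h'(z'_1,\cdot).$$
We have $u^-\le u^+$, with equality exactly on $\mI'(z'_0,z'_1)$. We form a closed curve from four pieces:
\begin{enumerate}
\item a passage from $X_0$ to $\pi Y(0)$, on which $u_\tau$ goes from $v$ to $u^+$;
\item the arc $\pi Y|_{[0,1]}$, on which $u_\tau$ goes affinely from $u^+$ to $u^-$;
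\item a curve from $\pi Y(1)$ to $z_1$, of action at most $h(\pi Y(1),z_1)+\delta$, on which $u_\tau=u^-$;
\item a passage from $X_1$ to $z_0$, on which $u_\tau$ goes from $u^-$ to $v$.
\end{enumerate}
By \ref{facts}(c), its action is at most $d(z_0,z_1)+3\delta$. By (\ref{gain}), the two passages contribute at least $d'(z'_0,z'_1)-2\delta$, and $d'(z'_0,z'_1)=d(z_0,z_1)$ by \ref{barrier}. On the second piece we have
$$k(\tau)=\min_{X\in K_\tau}\big(e(X,Y(\tau))+(u^+-u^-)(\pi\Psi X)\big)\ge0,$$
and this function does not depend on $\delta$. Lemma \ref{ineq} shows that its integral is zero, so it vanishes on $[0,1]$ by semicontinuity.

At $\tau=0$, this means that $z'=\pi\Psi Y(0)$ belongs to $\mI'(z'_0,z'_1)$, and that $\Psi Y(0)\in\partial u^+(z')$. By \ref{facts}(a), the $P$-component of any element of $\partial u^+(z')$ is a superdifferential of $u^+$ with respect to $q$. By \ref{sets}, it is thus equal to $\partial_qu^+(z')$. Since $G'(\Psi Y(0))=0$, we obtain $\Psi Y(0)\in\tilde\mI'(z'_0,z'_1)$. The other inclusion follows by symmetry.
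\qed

\subsection{}\label{mather}
\begin{stat}{Proposition}
We have $\Psi(\tilde\mM)=\tilde\mM'$.
\end{stat}

\proof
Let $\mu$ be an invariant probability measure on $\tilde\mA$, and suppose that $X_0\in\supp\mu$ but $\Psi X_0\notin\tilde\mM'$. Choose a smooth function $\varphi$ on $\Tm$ with $|\varphi|\le1$, $|\dot\varphi|\le1$, and $\dot\varphi=-1$ near $t(X_0)$. Choose a smooth function $b\ge0$ on $N'$, positive at $\pi\Psi X_0$, whose support does not meet $\pi\tilde\mM'$. The map $\pi\Psi$ is injective on the compact set $\tilde\mA$. So we can take this support so small that $\dot\varphi(t(X))=-1$ for all $X\in\tilde\mA$ with $b(\pi\Psi X)\ne0$.

Let $V$ be the Lipschitz vector field on $\mA'$ obtained by projecting the dynamics of $\tilde\mA'$, and let $\delta>0$. There is a smooth function $w$ on $N'$ such that
$$dw(V)+|db(V)|<\delta\quad\text{on }\mA'.$$
Otherwise, the Hahn-Banach theorem would give a probability measure $\nu$ on $\mA'$ with $\int dw(V)\,d\nu=0$ for all smooth $w$, and $\int|db(V)|\,d\nu\ge\delta$. Since $V$ is Lipschitz, the first condition makes $\nu$ invariant. It would then be carried by $\pi\tilde\mM'$, which contradicts the second.

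Let $u$ be the subsolution given for $H'$ by \ref{facts}(d). For small $\epsilon>0$, the two forms
$$du+\epsilon(dw\pm db-\delta\,dt)$$
take their values in $W'$. Near $\mA'$ this follows from a first order expansion of $G'$, because $\partial_pG'(du)=V$ on $\mA'$ and $dt(V)=1$. Away from $\mA'$ it follows from $G'(du)<0$. We fix such an $\epsilon$, small enough for (\ref{gap}) to hold with $f=b$ and $|a|\le\epsilon$.

Let $Y$ be an orbit in $\tilde\mA$, and $T$ a positive integer. We close $\pi Y|_{[0,T]}$ by a minimizing geodesic of $M$, run in time one. By \ref{facts}(b), the resulting curve has action bounded independently of $Y$ and $T$. Apply Lemma \ref{ineq} with
$$\eta=-\epsilon\delta\,dt,\qquad u_\tau=u+\epsilon w+\epsilon\,\varphi(t(\tau))\,b .$$
Using $\Psi^*[dt]=[dt]$ and (\ref{gap}), we get
$$C+\epsilon\delta T\ \ge\ \epsilon\int_0^T\big(b(\pi\Psi Y(\tau))-\delta\big)\,d\tau ,$$
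with $C$ independent of $Y$ and $T$. Integrate over $Y(0)$ with respect to $\mu$, divide by $T$, and let $T\to\infty$. This gives $\int b\circ\pi\circ\Psi\,d\mu\le2\delta$. Since $\delta$ is arbitrary, this contradicts $X_0\in\supp\mu$. Hence $\Psi(\tilde\mM)\subset\tilde\mM'$, and we conclude by symmetry.
\qed

\subsection{}
Theorem \ref{main} is the conjunction of \ref{crit}, \ref{aubry}, \ref{barrier}, \ref{mane} and \ref{mather}, applied to the maps $\psi$.

For Corollary \ref{cor}, let $\kappa$ be a flux of $\Psi:T^*N\to T^*N'$. By Theorem \ref{flux} it exists, and it can be taken equal to $0$ for a limit of exact diffeomorphisms. For each $a\in\Rm$, the map $\Psi$ sends $W(H-a)$ onto $W(H'-a)$, and $\kappa$ is a flux of its restriction to the interior. So Theorem \ref{main} applies to $H-a$ and $H'-a$ with this same class $\kappa$. Taking $a=\alpha(H_\eta)$ gives the corollary.

\begin{small}
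\begin{thebibliography}{99}
\bibitem{AOS} L. Amorim, Y.-G. Oh, J. Oliveira dos Santos, Exact Lagrangian submanifolds, Lagrangian spectral invariants and Aubry-Mather theory, Math. Proc. Cambridge Philos. Soc. 165 (2018).
\bibitem{B1} P. Bernard, Symplectic aspects of Mather theory, Duke Math. J. 136 (2007), 401--420; arXiv:math/0506012.
\bibitem{B2} P. Bernard, The dynamics of pseudographs in convex Hamiltonian systems, J. Amer. Math. Soc. 21 (2008).
\bibitem{BS1} P. Bernard, J. Oliveira dos Santos, A geometric definition of the Aubry-Mather set, J. Topol. Anal. 2 (2010).
\bibitem{BS2} P. Bernard, J. Oliveira dos Santos, A geometric definition of the Ma\~n\'e-Mather set and a theorem of Marie-Claude Arnaud, Math. Proc. Cambridge Philos. Soc. 152 (2012).
\bibitem{BHS} L. Buhovsky, V. Humili\`ere, S. Seyfaddini, The action spectrum and $C^0$ symplectic topology, Math. Ann. 380 (2021).
\bibitem{BO} L. Buhovsky, E. Opshtein, Some quantitative results in $C^0$ symplectic geometry, Invent. Math. 205 (2016).
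\bibitem{Ch} M. Chaperon, Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens, C. R. Acad. Sci. Paris 298 (1984).
\bibitem{CT} S. Charfi, I. Trifa, A multidimensional Birkhoff theorem for some $C^0$ Lagrangians, arXiv:2609.28373.
\bibitem{F} A. Fathi, Weak KAM theorem in Lagrangian dynamics, lecture notes.
\bibitem{Ms} D. Massart, Subsolutions of time-periodic Hamilton-Jacobi equations, Ergodic Theory Dynam. Systems 27 (2007); arXiv:math/0604217.
\bibitem{M1} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, Math. Z. 207 (1991).
\bibitem{M2} J. N. Mather, Variational construction of connecting orbits, Ann. Inst. Fourier 43 (1993).
\bibitem{MS} M. Mazzucchelli, A. Sorrentino, Remarks on the symplectic invariance of Aubry-Mather sets, C. R. Math. Acad. Sci. Paris 354 (2016).
\bibitem{MVZ} A. Monzner, N. Vichery, F. Zapolsky, Partial quasi-morphisms and quasi-states on cotangent bundles, and symplectic homogenization, J. Mod. Dyn. 6 (2012).
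\bibitem{PPS} G. Paternain, L. Polterovich, K. F. Siburg, Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry-Mather theory, Mosc. Math. J. 3 (2003).
\bibitem{V} C. Viterbo, Symplectic topology as the geometry of generating functions, Math. Ann. 292 (1992).
\end{thebibliography}
\end{small}
\end{document}
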